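# Optimal convergence of PACE to market equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** PACE is an online allocation rule whose average utilities converge to those of a Fisher market equilibrium. We prove a Bernstein-type inequality for the buyers' relative utility errors. For i.i.d. items, its leading term is minimax optimal, including the constant as the number of buyers grows. It removes the logarithmic factors from the known mean-square rates. It also shows that, for equal budgets and bounded values, O(n log n) items bring all n buyers within any fixed relative error of equilibrium. For inputs with dependence range m and nonstationarity δ, we improve the mean-square error from Õ(m²/T + δ) to the optimal O(m/T + δ²).

## 1. Setting and results

### The market

There are $n\ge2$ buyers with budgets $B_i>0$, where $\sum_iB_i=1$. Put $b=\min_iB_i$. An item is a value vector in a Borel set $\mathcal V\subseteq[0,\bar v]^n$. As in [1], the reference distribution $P$ on $\mathcal V$ is normalized so that $\mathbb E_Pv_i=1$.

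We use the following description of equilibrium ([5]; [1, Theorem 1 and Lemma 1]). There are multipliers $\beta_i^*\in[B_i,1]$, prices $p^*(v)=\max_i\beta_i^*v_i$, and a measurable probability vector $x^*(v)$ supported on $\arg\max_i\beta_i^*v_i$, such that
$$u_i^*:=\mathbb E_P[v_ix_i^*(v)]=B_i/\beta_i^*\in[B_i,1].$$
Define
$$K=\frac1b\sup_{v\in\mathcal V}p^*(v),\qquad H=\frac{\bar v\log(e\bar v)}b .$$
Then $n\le1/b\le K\le\bar v/b\le H$. For equal budgets and $\bar v=O(1)$, both $K$ and $H$ are $\Theta(n)$.

### The algorithm

In round $t\le T$, item $v^t$ goes to a buyer maximizing the bid $\beta_i^tv_i^t$, who pays that bid. Ties are broken arbitrarily. Let $U_i^t$ be the total utility of buyer $i$ after $t$ rounds.

* **Clipped PACE** [1] fixes $h>1$. It takes $\beta_i^{t+1}$ to be the projection of $B_it/U_i^t$ onto $[B_i/h,h]$, starting anywhere in that interval.
* **Unclipped PACE** [3] takes $\beta_i^{t+1}=B_it/U_i^t$.

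The ratio is $\infty$ when $U_i^t=0$, and $\infty\cdot0=0$. Write
$$\bar u_i=U_i^T/T,\qquad \mathrm{err}_i=\bar u_i/u_i^*-1 .$$
Constants $C,c>0$ may change from line to line. They depend only on $h$, and are absolute for unclipped PACE.

### The input

Let $\mathcal F_t$ be the history through round $t$, trivial for $t\le0$. An **$(m,\delta)$-input** has a deterministic partition of the rounds into consecutive blocks $I_k=(t_{k-1},t_k]$ of length at most $m$, with the following property. For $s_k=t_k-m$ and deterministic numbers $\delta_k$,
$$\Big\|\frac1{|I_k|}\sum_{t\in I_k}\mathrm{Law}(v^t\mid\mathcal F_{s_k})-P\Big\|_{TV}\le\delta_k\ \text{ a.s.},\qquad\sum_k|I_k|\delta_k\le\delta T .$$

I.i.d. input has $m=1$ and $\delta=0$. The definition also covers the corrupted, ergodic, periodic and block-independent inputs of [2,3], with $m$ the mixing lag or the maximal block length. Leaving the first $m$ rounds unconstrained adds $m/T$ to $\delta$, which only changes the constants below.

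### Previous results

For i.i.d. input, Gao, Kroer and Peysakhovich [1] proved mean-square rates $O(\log T/T)$ for multipliers and utilities, and $O(\log^2T/T)$ for spending, regret and envy. They asked whether the factor $n^2$ in their multiplier bound can be improved.

Liao, Gao and Kroer [2] extended the analysis to nonstationary input. Yang, Liao, Gao and Kroer [3] removed the clipping while keeping the rate $O(\log T/T)$. Their mean-square utility bounds are $\tilde O(m/T+\delta)$ for ergodic input and $\tilde O(m^2/T+\delta)$ for block input. To my knowledge these are the best known bounds. All three papers build on the regret analysis of dual averaging [6].

Yang, Kumar and Kroer [4] obtain $\tilde O(1/T)$ regret for a greedy rule under i.i.d. input. Their metric is aggregate welfare, which is different from the buyer-level errors studied here.

### New results

For $z\ge1$ define
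$$\tau(z)=H\big(m(z+\log(1/b))+\delta T\big).$$
For unclipped PACE, add $mH^2\log m$ to $\tau(z)$. This extra term vanishes when $m=1$.

**Theorem 1.** For either version of PACE, every $(m,\delta)$-input and every $z\ge1$,
$$\sum_iB_i\Pr\left[|\mathrm{err}_i|>\sqrt{\frac{2(2m-1)Kz}T}+\frac{C\tau(z)}T\right]\le7e^{-z}.$$

In particular, the probability that any buyer violates the bound is at most $7e^{-z}/b$. Integrating over $z$ gives
$$\sum_iB_i\,\mathbb E\,\mathrm{err}_i^2\le C\Big(\frac{mK}T+\frac{\tau(1)^2}{T^2}\Big),\qquad
\mathbb E\max_i\mathrm{err}_i^2\le C\Big(\frac{mK\log(e/b)}T+\frac{\tau(1)^2}{T^2}\Big).\tag{1}$$

The next theorem covers the other equilibrium properties. It uses the following time averages:

* $\mathrm{spend}_i$ is the payment of buyer $i$.
* $\hat u_i$ is the best utility she can buy in hindsight at the realized prices, with total budget $TB_i$.
* $\bar u_{ij}$ is her value for the bundle of buyer $j$.
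* $u_i^{\rm off}$ is her equilibrium utility in the offline market formed by the $T$ realized items.

**Theorem 2.** Let $0<\eta<1$, $L=\log(20/(b\eta))$ and $\tau=\tau(L)$. Suppose $T\ge C\tau$, and put
$$\omega=\sqrt{\frac{mKL}T}+\frac\tau T\log\frac T{b\tau}.$$
With probability at least $1-\eta$, for all $i,j$,
$$\Big|\frac{\mathrm{spend}_i}{B_i}-1\Big|\le C\omega,\qquad \hat u_i-\bar u_i\le C\omega,\qquad
\frac{\bar u_{ij}}{B_j}-\frac{\bar u_i}{B_i}\le C\Big(\omega\frac{u_i^*}{B_i}+\frac\tau{bT}\Big),$$
and
$$|\bar u_i/u_i^{\rm off}-1|\le C\big(\sqrt{mKL/T}+\tau/T\big).$$
For unclipped PACE, spending excludes the first $O(\tau)$ rounds, in which prices can be infinite.

**Theorem 3 (lower bounds).** Let budgets be equal.

(a) Let $K\ge n$, $m\mid T$ and $T\ge mK$. There is an $(m,0)$-input with parameter $K$ and $\bar v\le2K/n$ on which every allocation rule, even a fractional offline one, has
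$$\frac1n\sum_i\mathbb E|\mathrm{err}_i|\ge c\sqrt{mK/T}.$$

(b) For each $K\ge n$, there is an i.i.d. market with parameter $K$ in which every such rule has
$$\liminf_{T\to\infty}\sqrt T\,\mathbb E\max_i|\mathrm{err}_i|\ge(1-o_n(1))\sqrt{2K\log n}.$$

(c) Let $n=\bar v=2$ and $\delta\le1$, with $\delta T/2$ an integer. Every online rule has $\max_i\mathbb E|\mathrm{err}_i|\ge\delta/2$ on some $(1,\delta)$-input.

Theorem 1 matches (b) with the upper bound $(1+o_n(1))\sqrt{2K\log n}$.

The table compares mean-square errors for clipped PACE with equal budgets and $\bar v=O(1)$. The first two rows assume $T\ge Cn\log^2n$. The other rows fix $n$.

| Quantity and input | Previous | This paper |
|---|---|---|
| Multiplier vector, i.i.d. | $O(n^2\log T/T)$ [1] | $O(n^2/T)$, tight for PACE |
| Utility vector, i.i.d. | $O(n^4\log T/T)$ [1] | $O(n\log n/T)$ |
| Spending, regret, envy, i.i.d. | $O(\log^2T/T)$ [1] | $O(1/T)$ |
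| Utilities, ergodic | $\tilde O(m/T+\delta)$ [2,3] | $O(m/T+\delta^2)$, optimal |
| Utilities, block-independent | $\tilde O(m^2/T+\delta)$ [3] | $O(m/T+\delta^2)$, optimal |

The utility rows follow from (1) and $\sum_i(u_i^*)^2\le\sum_iu_i^*\le\bar v$. They also hold for unclipped PACE when $T\ge m\log^2m$. The third row follows by integrating Theorem 2, since the quantities involved are bounded. The first row is proved in Section 6. It answers the question of [1]: the logarithm can be removed, but the factor $n^2$ cannot.

I do not claim optimality for the coefficients in $\tau$ or for the bounds of Theorem 2. The quasilinear model is not treated.

### Method

Measure each buyer's utility relative to her equilibrium utility. Once clipping is inactive, PACE diverts an item from its equilibrium recipient only to a buyer who is no better off. This lets us compare the two allocations through exponential potentials.

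Such potentials are standard in balanced allocation [8]. Related monotonicity properties are used in the asymptotic analysis of proportional-fair scheduling [7] and in the study of offline optima [4]. Section 4 plays the role of the "implicit bounding" step of [3].

## 2. Preliminaries

Define
$$Y_i^t=U_i^t/u_i^*,\qquad w_i=\beta_i^*v_i,\qquad K_i=\frac1b\sup_{v\in\mathcal V}w_i\le K .$$
When $i$ wins, $Y_i$ increases by $w_i/B_i\le K_i$. The corresponding increment under the equilibrium allocation is
$$\xi_j=v_jx_j^*/u_j^*=p^*x_j^*/B_j\in[0,K].$$
Write $\xi_j^t=\xi_j(v^t)$. Since $\mathbb E_P\xi_j=1$,
$$|I_k|(1-K\delta_k)_+\le\mathbb E\Big[\sum_{t\in I_k}\xi_j^t\,\Big|\,\mathcal F_{s_k}\Big]\le|I_k|(1+K\delta_k).\tag{2}$$

For a nonzero item and a positive vector $y$, we have the ordering property
$$i\in\arg\max_l w_l/y_l\ \text{ and }\ x_j^*>0\quad\Longrightarrow\quad y_i\le y_j.\tag{3}$$
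Indeed, $p^*/y_i\ge w_i/y_i\ge w_j/y_j=p^*/y_j$. If moreover $y_i=y_j$, then $w_i=p^*$.

For an integer $0\le t\le T$, let $\hat t$ be the largest block endpoint smaller than $t+m$, counting $t_0=0$. Then $t\le\hat t<t+m$.

**Lemma 4 (delayed stopping).** Let $(\Phi_t)_{q\le t\le T}$ be bounded, nonnegative and adapted, and let $a_k$ be deterministic. Assume either that $\Phi$ is nondecreasing and all $a_k\ge0$, or that $\Phi$ is nonincreasing and all $a_k\le0$. Suppose that, whenever $s_k\ge q$,
$$\mathbb E[\Phi_{t_k}-\Phi_{t_{k-1}}\mid\mathcal F_{s_k}]\le a_k\Phi_{s_k}.$$
Then every stopping time $\rho\in[q,T]$ satisfies
$$\mathbb E\Big[\Phi_{\hat\rho}\exp\Big(-\sum_{k:\,I_k\subseteq(\hat q,\hat\rho]}a_k\Big)\Big]\le\mathbb E\Phi_{\hat q}.$$

*Proof.* The blocks in the sum are those with $q\le s_k<\rho$. Put $A_k=\sum_{l\le k,\ s_l\ge q}a_l$ and $M_k=e^{-A_k}\Phi_{t_k}$. For $s_k\ge q$, monotonicity and $e^a\ge1+a$ give
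$$M_k-M_{k-1}\le e^{-A_k}(\Phi_{t_k}-\Phi_{t_{k-1}}-a_k\Phi_{s_k}).$$
Multiply by the $\mathcal F_{s_k}$-measurable indicator of $\{s_k<\rho\}$, take expectations, and sum. ∎

**Lemma 5.** In block $k$, let $g_k:\mathcal V\to[0,1]$ be chosen $\mathcal F_{s_k}$-measurably from a finite family, with $\mathbb E_Pg_k$ deterministic. Let $S_t$ be the sum of these functions over the first $t$ items, and let $\bar S_t$ be the corresponding sum of their $P$-means. For $0<\epsilon\le1$ and $z\ge1$, with probability at least $1-2e^{-z}$,
$$|S_t-\bar S_t|\le\epsilon\bar S_t+C(mz/\epsilon+\delta T)\quad\text{for all }t\le T.$$

*Proof.* Put $\lambda=\epsilon/(2m)$. Between $s_k$ and $t_k$, the sum $S$ increases by at most $m$. Hence Lemma 4 applies, with $q=0$, to

* $\Phi=e^{\lambda S}$ with $a_k=\lambda(1+\epsilon)|I_k|(\mathbb E_Pg_k+\delta_k)$;
* $\Phi=e^{-\lambda S}$ with $a_k=-\lambda(1-\epsilon)|I_k|(\mathbb E_Pg_k-\delta_k)_+$.

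In each case, stop at the first violation of the corresponding one-sided bound, or at $T$ if there is none. Replacing $t$ by $\hat t$ changes $S_t$ and $\bar S_t$ by at most $m$. Markov's inequality finishes the proof. ∎

The next lemma is proved in Section 4.

**Lemma 6 (warm-up).** For $z\ge1$, there are an integer $T_*\in[\tau(z),C\tau(z)]$ and an event $\mathcal G$ of probability at least $1-e^{-z}$ on which the following hold for all $t\le T$.

* **(G0)** $\sum_{s\le t}v_i^s\le2\max(t,T_*)$ for all $i$.
* **(G1)** If $i$ wins round $t$, $v_i^t>0$ and $x_j^*(v^t)>0$, then $Y_i^{t-1}\le\max(Y_j^{t-1},T_*)$.
* **(G2)** If $t\ge T_*$, then $\beta_i^{t+1}=B_it/U_i^t$ and $U_i^t\ge m\bar vB_i/b$ for all $i$. In particular, $Y_i^t\ge mK_i$.

Note that $T_*\ge mK+K\delta T$.

## 3. Proof of Theorem 1

**Proposition 7.** Let $0<\lambda\le1/(20mK)$ and $c_\lambda=\lambda K(m-\frac12)+(\lambda mK)^2$. For every stopping time $\rho\le T$ and every $\zeta>0$,
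$$\sum_iB_i\Pr\big[\mathcal G\text{ and }|Y_i^\rho-\rho|>c_\lambda\rho+\zeta/\lambda+3T_*\big]\le6e^{-\zeta}.$$

### Upper deviations

Freeze $Y$ just before the first round that violates (G1). The frozen process is adapted and agrees with the original on $\mathcal G$. For this process, put
$$\phi(y)=e^{\lambda\max(y,T_*)},\qquad\Phi_t=\sum_iB_i\phi(Y_i^t).$$

For $0\le a\le K$ we have $\phi(y+a)-\phi(y)\le a\phi(y)(e^{\lambda K}-1)/K$. If the winner $i$ gains positive utility, (G1) gives $\phi(Y_i)\le\phi(Y_j)$ whenever $x_j^*>0$. Since $w_i\le p^*=\sum_jB_j\xi_j$,
$$\Phi_t-\Phi_{t-1}\le\frac{e^{\lambda K}-1}K\sum_jB_j\xi_j^t\phi(Y_j^{t-1}).$$

For $t\in I_k$ with $s_k\ge0$, we have $\phi(Y_j^{t-1})\le e^{\lambda(m-1)K}\phi(Y_j^{s_k})$. Also,
$$e^{\lambda(m-1)K}\frac{e^{\lambda K}-1}K=\frac\lambda K\int_{(m-1)K}^{mK}e^{\lambda a}\,da\le\lambda(1+c_\lambda).$$
By (2), Lemma 4 applies with $q=0$ and $a_k=\lambda(1+c_\lambda)|I_k|(1+K\delta_k)$. As $\Phi_{\hat0}=e^{\lambda T_*}$, it gives
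$$\sum_iB_i\,\mathbb E\,e^{\lambda(Y_i^\rho-(1+c_\lambda)\rho)}\le e^{\lambda T_*+2\lambda(m+K\delta T)}\le e^{3\lambda T_*}.$$
By Markov's inequality, upper deviations contribute at most $e^{-\zeta}$.

### Lower deviations

A buyer who is behind may win an item that is worth little to her. To account for this, we use a potential that is convex in both $y$ and $\log y$:
$$\psi(y)=-\log(1-e^{-y})\ge e^{-y}.$$
It is decreasing and convex, and $y|\psi'(y)|=y/(e^y-1)$ is decreasing. Hence
$$\psi(y)-\psi(\alpha y)\ \text{ is nonincreasing in $y$, for every }\alpha\ge1.\tag{4}$$

We also claim that
$$|\psi'(y+a)|\ge e^{-a}\big(\psi(y)+\psi(y)^2/4\big)\qquad\text{for }0\le a\le\min(y,1/20).\tag{5}$$
Write $s=\psi(y)$. Then $e^{-a}/|\psi'(y+a)|=(e^y-1)+(1-e^{-a})$. The two terms satisfy
$$e^y-1=\frac1{e^s-1}\le\frac1s-\frac1{2+s},\qquad
1-e^{-a}\le\min\Big(\frac1{20},e^{-s}\Big)\le\frac1{2+s}-\frac1{4+s}.$$
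For the last inequality, use $1/20$ when $s\le3$ and $e^{-s}$ when $s\ge3$. The two upper bounds sum to $1/(s+s^2/4)$, which proves (5).

The lower-deviation event is empty unless $\rho>T_*$. We may therefore assume $T\ge T_*$ and replace $\rho$ by $\max(\rho,T_*)$.

Start an auxiliary process at time $T_*$ from $\max(Y_i^{T_*},mK_i)$. It gives each later item to a maximizer of $w_i/Y_i$, choosing the actual winner when possible. By (G2), it agrees with $Y$ on $\mathcal G$. Denote it again by $Y$, and now put
$$\phi(y)=\psi(\lambda y),\qquad\Phi_t=\sum_iB_i\phi(Y_i^t).$$

Suppose $i$ wins a nonzero item and $x_j^*>0$. Then $Y_i\le Y_j$ by (3). Also $Y_i+w_i/B_i\ge\alpha Y_i$, where $\alpha=1+p^*/(B_iY_j)$. By (4), followed by convexity and $p^*/B_i\le K_j$,
$$B_i\big[\phi(Y_i)-\phi(Y_i+w_i/B_i)\big]\ge B_i\big[\phi(Y_j)-\phi(Y_j+p^*/B_i)\big]\ge\frac{p^*}{K_j}\big[\phi(Y_j)-\phi(Y_j+K_j)\big].$$

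Average this over $j$ with weights $x_j^*$. For $t\in I_k$ with $s_k\ge T_*$, we have $Y_j^{t-1}\le Y_j^{s_k}+(m-1)K_j$. Convexity and (5) then give
$$\begin{aligned}
\Phi_{t-1}-\Phi_t&\ge\sum_j\frac{B_j\xi_j^t}{K_j}\int_{(m-1)K_j}^{mK_j}|\phi'(Y_j^{s_k}+a)|\,da\\
&\ge\lambda(1-c_\lambda)\sum_jB_j\xi_j^t\Big(\phi(Y_j^{s_k})+\tfrac14\phi(Y_j^{s_k})^2\Big).
\end{aligned}$$
Set $a_k=-\lambda(1-c_\lambda)|I_k|(1-K\delta_k)_+$. By (2) and Jensen's inequality,
$$\mathbb E[\Phi_{t_k}-\Phi_{t_{k-1}}\mid\mathcal F_{s_k}]\le a_k\big(\Phi_{s_k}+\Phi_{s_k}^2/4\big).$$

The quadratic term removes the dependence on the initial potential. Put $\Gamma=\Phi/(4+\Phi)\le1$. Since $\Phi$ is nonincreasing,
$$\Gamma_{t_k}-\Gamma_{t_{k-1}}\le\frac4{(4+\Phi_{s_k})^2}(\Phi_{t_k}-\Phi_{t_{k-1}}).$$
Thus $\Gamma$ satisfies the hypothesis of Lemma 4 with $q=T_*$ and the same $a_k$. It follows that
$$\mathbb E\big[\Gamma_{\hat\rho}\,e^{\lambda(1-c_\lambda)(\rho-T_*-m-K\delta T)}\big]\le1.\tag{6}$$

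Let $d=(1-c_\lambda)\rho-\zeta/\lambda-3T_*$ and $Q=\sum_iB_i\mathbf 1\{Y_i^\rho<d\}$. If $Q>0$, then $d>0$ and $\Phi_{\hat\rho}\ge Qe^{-\lambda(d+mK)}$. This last quantity is at most 1, so $\Gamma_{\hat\rho}\ge Qe^{-\lambda(d+mK)}/5$.

Substituting into (6) and using $m+mK+K\delta T\le2T_*$ gives $\mathbb EQ\le5e^{-\zeta}$. This proves Proposition 7. ∎

### Conclusion

For $t>0$, the choice $\lambda=\min\big(\sqrt{2\zeta/((2m-1)Kt)},\,1/(20mK)\big)$ gives
$$c_\lambda t+\zeta/\lambda\le\sqrt{2(2m-1)Kt\zeta}+22mK\zeta.\tag{7}$$
Take $\rho=t=T$ and $\zeta=z$, and add $\Pr[\mathcal G^c]\le e^{-z}$. This proves Theorem 1. ∎

## 4. Proof of the warm-up lemma

Fix $\epsilon\le1/4$, depending only on $h$ and specified below. Put
$$T_1=C\frac{\bar v}b\big(m(z+\log(1/b))+\delta T\big)\ge\frac{\bar v}{b\epsilon^2}.$$
For $C$ large enough, Lemma 5 and a union bound show that, with probability at least $1-e^{-z}/2$, for all $i$ and $t\le T$,
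$$\Big|\sum_{s\le t}v_i^s-t\Big|\le\epsilon^2\max(t,bT_1),\qquad
\Big|\sum_{s\le t}\xi_i^s-t\Big|\le\epsilon^2\max(t,T_1).\tag{8}$$
We work on this event. We will take $T_*\ge2T_1$, so (G0) holds.

### Clipped PACE

Choose $\gamma=\min(h-1,1)/48$ and $\epsilon=\gamma^2/(13h)$. For $t\ge T_1$, (8) gives $U_i^t\le ht$, so $\beta_i^{t+1}=\min(h,B_it/U_i^t)$. For such $t$, write $\beta=\beta^{t+1}$ and define
$$F(u)=\sum_i\int_{u_i}^{u_i^*}\min(h,B_i/y)\,dy,\qquad W_t=F(U^t/t),$$
$$A_t=\langle\beta,U^t/t\rangle\in[0,1],\qquad R_t=\max\big(\langle\beta,u^*\rangle,\ \max_j\beta_j\big).$$

**Bounds on $W_t$.** The function $F$ is convex, with $F(u^*)=0$ and $\nabla F(u^*)=-\beta^*$. Since $p^*=\sum_jB_j\xi_j$, (8) gives
$$W_t\ge1-\frac1t\sum_{s\le t}p^*(v^s)\ge-\epsilon^2.$$
Direct integration and Jensen's inequality give
$$W_t=\sum_iB_i\log(\beta_i/\beta_i^*)+1-A_t\le\log\langle\beta,u^*\rangle+1-A_t .$$
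Using $\sum_iu_i^*\le\bar v$ and $A_t\le e^{A_t-1}$, we obtain
$$W_t\le1+\log(h\bar v),\qquad R_t-A_t\ge(e^{W_t}-1)/3\quad\text{if }W_t\ge0.\tag{9}$$

**Progress over a window.** Suppose $T_1\le s<t\le T$, $\theta=(t-s)/t\in[\epsilon,1/8]$ and $R_t\ge A_t$. We claim that
$$W_s-W_t\ge\theta\big((R_t-A_t)/2-6\theta\big).\tag{10}$$

In any round $q\in(s,t]$ we have $\beta^q\ge(1-\theta)\beta$. The winner $i$ satisfies
$$\max\Big(\frac1h,\frac{U_i^q}{B_it}\Big)\le\frac1{\beta_i^q}+\frac{\bar v}{bt}\le\frac{1+\theta}{\beta_i^q}.$$
Consequently,
$$F(U^{q-1}/t)-F(U^q/t)\ge\frac{(1-\theta)^2}t\max_j\beta_jv_j^q .$$
The maximum is at least each $\beta_jv_j^q$, and it is at least $\sum_j\beta_ju_j^*\xi_j^q$. By (8), each of $v_j$ and $\xi_j$ has sum at least $(1-2\theta)\theta t$ over the window. Therefore
$$F(U^s/t)-W_t\ge(1-4\theta)\theta R_t .$$
By convexity,
$$F(U^s/t)-W_s\le\frac\theta{1-\theta}\sum_i\min(hU_i^s/t,B_i)\le\theta(1+2\theta)A_t .$$
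Subtracting these two inequalities proves (10).

**Clipping stops.** Suppose $W_t\ge144\epsilon$ and $t\ge2T_1$. Choose a window with $\theta\in[\epsilon,2\epsilon]$, which exists because $\epsilon t\ge1$. By (9) and (10),
$$W_s\ge W_t+\epsilon(e^{W_t}-1)/12 .$$
Iterate backwards in time. After at most $C$ windows, $W$ is at least 1 and every further window at least doubles it. Each window reduces the time by a factor of at most two. The upper bound in (9) therefore forces
$$W_t<144\epsilon\qquad\text{for all }t\ge T_2:=C\log(e\bar v)\,T_1 .$$

Now suppose $\beta_j^{t+1}=h$ for some $j$ and some $t\ge2T_2$. Then $R_t-A_t\ge h-1$. Applying (10) with $\theta\in[\gamma,2\gamma]$ gives
$$12\gamma^2\le W_s-W_t\le145\epsilon,$$
which contradicts the choice of $\epsilon$. So no clipping occurs for $t\ge2T_2$, and then $U_j^t>B_jt/h$. This proves (G2) with $T_*=\lceil C\tau(z)\rceil$.

**Proof of (G1).** Consider round $t+1$. The case $t=0$ is trivial, and the case $t\ge T_*$ follows from (G2) and (3). Let $0<t<T_*$.

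If the winner has $U_i^t\le ht$, then (3) with $y_l=\beta_l^*/\beta_l^{t+1}$ gives
$$Y_i^t\le t\beta_i^*/\beta_i^{t+1}\le t\beta_j^*/\beta_j^{t+1}\le\max(Y_j^t,t).$$
Otherwise, (8) forces $t<bT_1$ and $U_i^t\le2bT_1$. Then $Y_i^t\le2T_1\le T_*$.

### Unclipped PACE

Here (G1) follows from the argument for (3), and it is trivial when the winner has $Y_i=0$.

Take $\epsilon=1/4$ and $T_*=2N$, where $N=\lceil C\tau(z)\rceil$. We may assume $2N\le T$, since otherwise (G2) is vacuous. By (8), each buyer's values sum to at least $3N/4$ on each of $(0,N]$ and $(N,2N]$. Call $B_iv_i^t/U_i^{t-1}$ the *score* of buyer $i$. The highest score wins.

We first show that, outside a further event of probability $e^{-z}/2$,
$$U_j^N\ge B_j/(4\bar v)\quad\text{for all }j.\tag{11}$$

**Case $m=1$.** Let $j_t$ minimize $U_j^{t-1}/B_j$, and suppose (11) fails. In a round $t\le N$ with $v_{j_t}^t\ge1/2$, the winning score exceeds $2\bar v$. So the winner $i$ has $U_i^{t-1}<1/2$. Moreover, either $U_i^{t-1}=0<v_i^t$, or $v_i^t\ge v_{j_t}^t\ge1/2$.

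Each buyer therefore wins at most two such rounds, and
$$\sum_{t\le N}v_{j_t}^t\le N/2+2n\bar v .$$
However, Lemma 5 applied to $v_{j_t}/\bar v$ bounds this sum below by $3N/4-C\bar v(z+\delta T)$, with the required probability. The two bounds are incompatible for our choice of $N$.

**Case $m\ge2$.** Suppose (11) fails for $j$. At least $N/(4\bar v)$ rounds $t\le N$ have $v_j^t\ge1/2$. In each of them the winning score exceeds 1, so the winner has $v_i^t>U_i^{t-1}$. Hence some sequence $v_i^1,\dots,v_i^N$ has a strictly increasing subsequence of length at least $N/(4n\bar v)$.

We exclude this by the standard grid argument. Let $M=\lceil32n\bar v\rceil$. Choose quantiles $0=y_0\le\dots\le y_M=\bar v$ with $P(y_{l-1}<v_i<y_l)\le1/M$. For $a=1,\dots,M$, let group $a$ consist of the blocks with $(a-1)N/M\le t_{k-1}<aN/M$. Each group contains at most $N/M+m$ rounds.

At most $M+1$ terms of a strictly increasing subsequence equal a quantile. The other terms lie along a monotone path in the grid of (group, open quantile interval) cells. There are at most $4^M$ such paths, each with $2M-1$ cells.

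For a fixed path, the number of items in its cells is a sum as in Lemma 5, with $\bar S_N\le2N/M+2m$. Apply that lemma with $\epsilon=1$, and take a union bound over buyers and paths. With the required probability, every strictly increasing subsequence has length at most
$$4N/M+C\big(m(z+M)+\delta T\big)<N/(4n\bar v).$$
The last inequality uses $n\bar v\le H$ and the term $mH^2\log m$ in $\tau$. This proves (11).

**From (11) to (G2).** Put $\ell=\log(16\bar vN/b)$. By (G0) and (11), $\log(U_i^{2N}/U_i^N)\le\ell$ for all $i$. So at most $2n\ell$ rounds in $(N,2N]$ more than double the winner's utility.

In every other round of this interval, the winning score is at most $2B_i\log(U_i^t/U_i^{t-1})$. These scores sum to at most $2\ell$. The winning score is always at least $B_jv_j^t/U_j^{2N}$, so
$$3N/4\le2n\bar v\ell+2\ell\,U_j^{2N}/B_j .$$
Since $\tau(z)\ge(m\bar v/b)\log(em\bar v/b)$, our choice of $N$ ensures $N\ge6m\ell\bar v/b$. Thus $U_j^{2N}\ge m\bar vB_j/b$, which proves (G2) and Lemma 6. ∎

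## 5. Proof of Theorem 2

Use Lemma 6 with $z=L$. In Proposition 7, let $\rho$ be the first time any buyer violates the bound, or $T$ if none does. This shows that, on $\mathcal G$, the bound holds for all buyers and all times, except with probability $6e^{-\zeta}/b$.

First take $\lambda=1/(20mK)$ and $\zeta=L$. For a suitable $T'=\lceil C\tau\rceil\ge T_*$, we get
$$t/2\le Y_i^t\le2t\qquad(T'\le t\le T).$$
Next, for each integer $l\ge0$ with $2^{-l}T\ge T'$, take $\zeta=L+l$ and tune $\lambda$ to time $2^{-l}T$ as in (7). For $t\le2^{-l}T$, this gives
$$|Y_i^t-t|\le D_l:=C\Big(\sqrt{mK2^{-l}T(L+l)}+mKl+\tau\Big).$$
The total failure probability so far is at most $17e^{-L}/b$.

Because $T'\ge mK$, we have $mK\log^2(2T/T')\le C\sqrt{mKT}$. Hence $\sum_lD_l\le C\omega T$. Put $d_t=\max_i|Y_i^t/t-1|$. Splitting time into dyadic intervals gives
$$\sum_{T'<t\le T}d_{t-1}a_t\le C\omega T\tag{12}$$
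for every nonnegative sequence with $\sum_{s\le t}a_s\le2t$ for all $t\ge T'$. This applies to $a_t=Y_i^t-Y_i^{t-1}$ and, by (G0), to $a_t=v_i^t$. For $t>T'$, (G2) also gives
$$\beta_i^t/\beta_i^*\in[1/2,2],\qquad|\beta_i^t/\beta_i^*-1|\le2d_{t-1}.\tag{13}$$

**Spending.** Buyer $i$ pays $B_i(\beta_i^t/\beta_i^*)(Y_i^t-Y_i^{t-1})$ in round $t$. By (12) and (13), her payments after $T'$ total $B_iT(1+O(\omega))$.

For clipped PACE we also bound the early payments. Since $B_iT'\ge\bar v$, for $t\le T'$ we have
$$\beta_i^t\le B_i+\min\Big(h,\frac{B_iT'}{U_i^{t-1}}\Big)\le B_i+\frac{3hB_iT'}{U_i^t+B_iT'} .$$
Multiply by $U_i^t-U_i^{t-1}$, sum, and use $U_i^{T'}\le2T'$. The early payments are at most $CB_iT'\log(e/b)\le CB_i\omega T$.

**Regret.** For $t>T'$, the price $\pi^t$ is at least $\beta_i^tv_i^t$. By (13),
$$v_i^t\le\pi^t/\beta_i^*+2d_{t-1}v_i^t .$$
By (G0) and (12), every affordable bundle is worth at most $2T'+Tu_i^*+C\omega T$. Finally, $\bar u_i\ge u_i^*(1-C\omega)$ and $u_i^*\le1$.

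**Envy.** If $j$ wins a round $t>T'$, then (13) gives
$$\beta_i^*v_i^t\le(1+Cd_{t-1})B_j(Y_j^t-Y_j^{t-1}).$$
Summing and using (12) yields
$$\frac{\bar u_{ij}}{B_j}\le\frac{2T'}{bT}+(1+C\omega)\frac{u_i^*}{B_i}.$$
The lower bound on $\bar u_i$ completes the estimate.

**Offline equilibrium.** Put $y_i=Tu_i^{\rm off}/u_i^*$ and $S_j=\sum_t\xi_j^t$. Each $y_i$ is positive, because every buyer values some realized item. The offline equilibrium divides each nonzero item among maximizers of $w_i/y_i$.

Let $J=\arg\max_iy_i$. By (3), any nonzero item of which $J$ receives a part is assigned wholly to $J$ by $x^*$. Thus $\sum_{i\in J}B_iy_i\le\sum_{i\in J}B_iS_i$.

Now let $J=\arg\min_iy_i$. Any nonzero item that $x^*$ assigns partly to $J$ goes offline wholly to members of $J$ with $w_i=p^*$. So the reverse inequality holds for this set. Together these give
$$\min_jS_j\le y_i\le\max_jS_j\quad\text{for all }i.$$

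Apply Lemma 5 to $\xi_j/K$ with $\epsilon=\sqrt{mKL/T}$. Except with probability $2e^{-L}/b$, all $j$ satisfy $|S_j-T|\le C(\sqrt{mKLT}+\tau)$. Combining this with $|Y_i^T-T|\le D_0$ proves the last claim. The total failure probability is less than $20e^{-L}/b=\eta$. ∎

## 6. Lower bounds

*Proof of Theorem 3.* For (a) and (b), an item has type $j$ with probability $1/K$ for each $j\le n$, and is otherwise worthless. Type $j$ is worth $a$ to buyer $j$ and $\alpha a$ to every other buyer, where $\alpha\in\{0,1/2\}$ and $a=K/(1+\alpha(n-1))$.

Giving type $j$ to buyer $j$ at price $K/n$ is an equilibrium. So the market has parameter $K$, and $u_i^*=a/K$. Let $N_i$ be the number of items of type $i$, and put $\mu=T/K$.

**(a)** Take $\alpha=1/2$, so that $a\le2K/n$. Repeat each independent draw $m$ times. To obtain utility $aX_i$, buyer $i$ needs at least $X_i+(X_i-N_i)_+$ nonzero items. Summing over buyers and taking expectations gives
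$$\sum_i\mathbb E(X_i-N_i)_+\le\sum_i\mathbb E(\mu-X_i).$$
Since $(\mu-N_i)_+\le|X_i-\mu|+(X_i-N_i)_+$, it follows that
$$\frac1n\sum_i\mathbb E|X_i-\mu|\ge\frac14\mathbb E|N_1-\mu| .$$

The centered binomial variable $Z=(N_1-\mu)/m$ has variance $\sigma^2\ge T/(2mK)\ge1/2$. Its fourth moment is at most $3\sigma^4+\sigma^2\le5\sigma^4$. Hölder's inequality gives $\mathbb E|Z|\ge\sigma/\sqrt5$. Since $\mathrm{err}_i=X_i/\mu-1$, (a) follows.

**(b)** Take $\alpha=0$ and i.i.d. draws. Every allocation has $-\mathrm{err}_i\ge1-KN_i/T$. The vector $\big((T-KN_i)/\sqrt T\big)_i$ has bounded second moments. It converges in law to a centered Gaussian vector with covariance $KI-\mathbf 1\mathbf 1^\top$.

Adding one independent standard normal variable to all coordinates makes them independent $N(0,K)$ variables, and does not change the expected maximum. That expected maximum is $(1-o_n(1))\sqrt{2K\log n}$.

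**(c)** Let $P$ be uniform on $\{(2,0),(0,2)\}$, so $u^*=(1,1)$. Put $d=\delta T/2$. The first $d$ items are $(2,2)$. Some buyer receives expected utility at most $d$ from them. The next $d$ items are worth 0 to that buyer and 2 to the other. The remaining items are i.i.d. from $P$.

This is a $(1,\delta)$-input, and that buyer's expected total utility is at most $T-d$. The time-averaged item distribution also has equilibrium utilities $(1,1)$, so the bound holds for that benchmark too. ∎

**The multiplier rate.** Consider clipped PACE with equal budgets, $\bar v=O(1)$, i.i.d. input and $T\ge Cn\log^2n$. The update rule gives $|\beta_i^{T+1}-\beta_i^*|\le2h|\mathrm{err}_i|$. By (1),
$$\mathbb E\|\beta^{T+1}-\beta^*\|^2=O(n^2/T).$$

Conversely, take the market of Theorem 3(a) with $K=n$ and $m=1$. It has $\bar v\le2$ and $\beta_i^*\ge1/2$. The update rule then gives
$$|\beta_i^{T+1}-\beta_i^*|\ge c\min(1,|\mathrm{err}_i|)\ge c\big(|\mathrm{err}_i|-\mathrm{err}_i^2\big).$$
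By Theorem 3(a) and (1), the expectation of the right side, averaged over buyers, is at least $c\sqrt{n/T}$. Cauchy–Schwarz gives $\mathbb E\|\beta^{T+1}-\beta^*\|^2\ge cn^2/T$. The worst-case rate is therefore $\Theta(n^2/T)$.

## References

[1] Y. Gao, C. Kroer, A. Peysakhovich. *Online market equilibrium with application to fair division.* arXiv:2103.12936, 2021.

[2] L. Liao, Y. Gao, C. Kroer. *Nonstationary dual averaging and online fair allocation.* arXiv:2202.11614, 2022.

[3] Z. Yang, L. Liao, Y. Gao, C. Kroer. *Online fair allocation with best-of-many-worlds guarantees.* arXiv:2408.02403, 2024.

[4] Z. Yang, R. Kumar, C. Kroer. *Online generalized-mean welfare maximization: achieving near-optimal regret from samples.* arXiv:2602.10469, 2026.

[5] Y. Gao, C. Kroer. *Infinite-dimensional Fisher markets and tractable fair division.* Operations Research, 2023.

[6] L. Xiao. *Dual averaging methods for regularized stochastic learning and online optimization.* Journal of Machine Learning Research, 2010.

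[7] H. J. Kushner, P. A. Whiting. *Convergence of proportional-fair sharing algorithms under general conditions.* IEEE Transactions on Wireless Communications, 2004.

[8] Y. Peres, K. Talwar, U. Wieder. *Graphical balanced allocations and the (1+β)-choice process.* Random Structures & Algorithms, 2015.
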